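\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ka}{{\boldsymbol k}}

\title{Dimension filtration on loops via ordered monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Mostovoy and
P\'erez-Izquierdo that the dimension quotients of a loop span the primitive
elements of its graded loop algebra. The proof consists in writing elements of
the loop as ordered products and applying the binomial formula. It uses no
commutators, associators or free loops, and it also works in positive
characteristic.
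\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a group and let $I$ be the augmentation ideal of $\Q G$. By a
theorem of Quillen \cite{Quillen}, the graded algebra $\oplus I^n/I^{n+1}$ is
the universal enveloping algebra of the rational Lie algebra of the dimension
series of $G$. Mostovoy and P\'erez-Izquierdo \cite{MP} extended this to all
loops, with the Sabinin algebras of \cite{SM} in place of Lie algebras. Their
main theorem says that the dimension quotients span the space of primitive
elements of $\oplus I^n/I^{n+1}$.

The proof in \cite{MP}, the only earlier one known to us, starts from the
theorem of Shestakov and Umirbaev \cite{ShU} that all primitive elements are
obtained from primitive generators by a certain infinite family of operations.
Each of these operations is then realized in a free loop, by computing the
Magnus expansions of associator deviations.

In this note we prove the theorem directly from the definitions, using two
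classical ideas. The first is the use of Mal'cev coordinates and of ordered
monomials in elements $g_i-1$, as in the work of Jennings \cite{Jennings} and
Hall \cite{Hall}. It was carried over to loops by Mostovoy \cite{Mostovoy},
whose normal form we use. The second is the argument, standard in the theory of
Hopf algebras (compare \cite{MM}), that ordered monomials in independent
primitive elements are independent. The hard step in \cite{Mostovoy} is to
rewrite a product of two ordered monomials in terms of ordered monomials of the
right weight. Our observation is that, for the theorem of \cite{MP}, the second
idea makes all rewriting unnecessary.

\section{Dimension subloops.}

Throughout, $L$ is a loop and $\ka$ is a field of characteristic zero. The
augmentation ideal $I$ of the loop algebra $\ka L$ is the span of all $g-1$ with
$g\in L$. We write $I^n$ for the span of the products of $n$ or more elements of
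$I$, however bracketed, and put $I^0=\ka L$. Thus $I^mI^n\subseteq I^{m+n}$.

In any algebra, $\lambda_a$ will denote left multiplication by $a$. For
$g\in L$ the operator $\lambda_g$ permutes the basis $L$ of $\ka L$, so it is
invertible.

\begin{defn}
For $n\geq 1$ let $D_n=\{g\in L \mid g-1\in I^n\}$, and let
$\pi_n\colon D_n\to I^n/I^{n+1}$ send $g$ to the class of $g-1$.
\end{defn}

The following facts from \cite{MP} are needed to state the theorem; we include
the proof.

\begin{lem}\label{basic}
The operators $\lambda_g^{\pm 1}$ with $g\in L$ preserve each $I^n$. The set
$D_n$ is a subloop, and $\pi_n$ is a homomorphism from $D_n$ to the additive
group $I^n/I^{n+1}$, with kernel $D_{n+1}$.
\end{lem}

\begin{proof}
For $u\in I^m$ we have $gu\equiv u\equiv ug \bmod I^{m+1}$. Hence the elements
$u$, $gu$ and $ug$ lie in exactly the same powers of $I$, which gives the first
claim. For $g,h\in D_n$ the identities
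\[ g(g\backslash h-1)=h-g=(h/g-1)g \]
now show that $g\backslash h$ and $h/g$ are in $D_n$. The rest follows from
\[ gh-1=(g-1)+(h-1)+(g-1)(h-1). \qedhere \]
\end{proof}

In particular, $D_n/D_{n+1}\cong\pi_n(D_n)$ is a torsion-free abelian group.

\section{The main theorem.}

Set
\[ \D=\bigoplus_{n\geq 1}(D_n/D_{n+1})\otimes\ka,\qquad
   \I=\bigoplus_{n\geq 0}I^n/I^{n+1}. \]
The maps $\pi_n$ define a linear map $\D\to\I$, which is injective. For
$\ka=\Q$ this holds because $A\otimes\Q\to V$ is injective for any subgroup $A$
of a rational vector space $V$. In general, $I^n$ is spanned by products of
elements $g-1$, so it is obtained from its rational counterpart by extension of
scalars. Therefore $D_n$ does not depend on $\ka$, and $\D\to\I$ is also
obtained by extension of scalars.

The algebra homomorphism $\delta\colon\ka L\to\ka L\otimes\ka L$ given by
$\delta(g)=g\otimes g$ satisfies
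\begin{equation}\label{delta}
\delta(y)=y\otimes 1+1\otimes y+y\otimes y\qquad\text{for } y=g-1,\ g\in L.
\end{equation}
Hence it maps $I^n$ into $\sum_{i+j=n}I^i\otimes I^j$ and induces a homomorphism
of graded algebras $\delta\colon\I\to\I\otimes\I$. An element $x\in\I$ is
{\em primitive} if $\delta(x)=x\otimes 1+1\otimes x$. By (\ref{delta}), all the
elements $\pi_n(g)$ are primitive.

\begin{thm}[\cite{MP}]\label{main}
For any loop $L$, the map $\D\to\I$ is an isomorphism onto the space of
primitive elements of $\I$.
\end{thm}

Our proof of Theorem~\ref{main} is self-contained. Its translation into the
language of Sabinin algebras is the same as in \cite{MP}, and rests on two
general facts about a unital, not necessarily associative, bialgebra $B$ over
$\ka$. The primitive elements of $B$ form a Sabinin algebra $P$ under the
Shestakov--Umirbaev operations \cite{ShU}; and if $P$ generates $B$ as a unital
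algebra, then $B$ is the universal enveloping algebra of $P$ \cite{Perez}. Since
the elements $\pi_1(g)$ generate $\I$, Theorem~\ref{main} takes the following
form.

\begin{thm}[\cite{MP}]\label{main2}
The Shestakov--Umirbaev operations of $\I$ make $\D$ a Sabinin algebra, and $\I$
is its universal enveloping algebra.
\end{thm}

\section{Ordered monomials.}

Let $x_1,\ldots,x_s$ be elements of a unital algebra. For a multi-index
$J=(j_1,\ldots,j_s)$ of non-negative integers, the {\em ordered monomial} $x^J$
is defined by
\[ x^J=\lambda_{x_1}^{j_1}\cdots\lambda_{x_s}^{j_s}(1). \]
For instance, $x^{(2,1)}=x_1(x_1x_2)$. We write $|J|=\sum j_i$ and
$\binom{J}{K}=\prod\binom{j_i}{k_i}$.

\begin{lem}\label{monomials}
Let $x_1,\ldots,x_s$ be linearly independent primitive elements of $\I$.
\begin{itemize}
\item[(a)] If $v=\sum c_Jx^J$ is primitive, then $c_J=0$ whenever $|J|\neq 1$.
\item[(b)] The monomials $x^J$ are linearly independent.
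\end{itemize}
\end{lem}

\begin{proof}
We have
$\delta\lambda_{x_i}=(\lambda_{x_i}\otimes 1+1\otimes\lambda_{x_i})\delta$, and
the two operators in the parentheses commute. By the binomial formula,
\[ \delta(x^J)=\sum_{K+M=J}\binom{J}{K}\,x^K\otimes x^M. \]
We prove (a) and (b) for the monomials with $|J|\leq r$ by induction on $r$, the
case $r=0$ being clear. If $v=\sum_{|J|\leq r}c_Jx^J$ is primitive, then
\[ 0=\delta(v)-v\otimes 1-1\otimes v
 =-c_0\,1\otimes 1+\sum_{K,M\neq 0}\binom{K+M}{K}c_{K+M}\,x^K\otimes x^M. \]
The monomials on the right have fewer than $r$ factors, so they are independent
by induction. Hence all the coefficients vanish, which proves (a). Applying (a)
to $v=0$, we see that a linear relation among the $x^J$ involves only
$x_1,\ldots,x_s$, and so it is trivial. This proves (b).
\end{proof}

We also need coordinates on the loop. Since $L$ is arbitrary, we construct them
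only on a given finite subset.

\begin{prop}\label{coordinates}
Let $X\subseteq L$ be finite and let $n\geq 0$. There are elements
$g_i\in D_{w_i}$, where $1\leq i\leq s$ and $1\leq w_i\leq n$, such that the
classes $x_i=\pi_{w_i}(g_i)$ are linearly independent in $\I$ and each $g\in X$
can be written as
\[ g=\lambda_{g_1}^{a_1}\cdots\lambda_{g_s}^{a_s}(d)
   \qquad\text{with } a_i\in\Z \text{ and } d\in D_{n+1}. \]
\end{prop}

We postpone the proof to the next section and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that every primitive element $v$ is in the image of $\D$. As
$\delta$ preserves degrees, we may assume that $v\in I^n/I^{n+1}$. Represent $v$
by $u\in I^n$, and apply Proposition~\ref{coordinates} to the finite set $X$ of
elements of $L$ that occur in $u$. Put $y_i=g_i-1$ and $w(J)=\sum j_iw_i$. The
monomial $y^J$ lies in $I^{w(J)}$, and its class modulo $I^{w(J)+1}$ is $x^J$.

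On $\ka L/I^{n+1}$ the operators $\lambda_{y_i}$ are nilpotent, so the binomial
formula
\[ \lambda_{g_i}^{a}=(1+\lambda_{y_i})^a
   =\sum_{j\geq 0}\binom{a}{j}\lambda_{y_i}^j \]
holds there for all $a\in\Z$. Since $d\equiv 1 \bmod I^{n+1}$, each $g\in X$
satisfies
\begin{equation}\label{expansion}
g\equiv\sum_{w(J)\leq n}\binom{a_1}{j_1}\cdots\binom{a_s}{j_s}\,y^J
\mod I^{n+1}.
\end{equation}
Therefore, for some $c_J\in\ka$,
\[ u\equiv\sum_{w(J)\leq n}c_J\,y^J \mod I^{n+1}. \]

Suppose that $c_J\neq 0$ for some $J$ with $w(J)=m<n$, and take the least such
$m$. Reducing modulo $I^{m+1}$ we get $\sum_{w(J)=m}c_Jx^J=0$, contrary to
Lemma~\ref{monomials}(b). So only terms with $w(J)=n$ occur, and
$v=\sum c_Jx^J$. By Lemma~\ref{monomials}(a), $v$ is a linear combination of the
$x_i$, and these lie in the image of $\D$.
\end{proof}

\section{Proof of Proposition~\ref{coordinates}.}

For $n=0$ take $s=0$ and $d=g$. Now let $n\geq 1$, and suppose that
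$g_1,\ldots,g_s$ have been found for $n-1$, so that each $g\in X$ has a
remainder $d\in D_n$.

The finitely many classes $\pi_n(d)$ generate a subgroup of $\pi_n(D_n)$ which
is torsion-free and hence free abelian. Let $\pi_n(h_1),\ldots,\pi_n(h_t)$ be a
basis of it. These classes are independent over $\ka$, because $\D\to\I$ is
injective. They remain so together with $x_1,\ldots,x_s$, which have smaller
degrees. Given a remainder $d$, write $\pi_n(d)=\sum b_j\pi_n(h_j)$ with
$b_j\in\Z$, and define $d'\in L$ by
\[ d=\lambda_{h_1}^{b_1}\cdots\lambda_{h_t}^{b_t}(d'). \]
By Lemma~\ref{basic} we have $d'\in D_n$ and $\pi_n(d')=0$, that is,
$d'\in D_{n+1}$. Thus the list $g_1,\ldots,g_s,h_1,\ldots,h_t$ has the required
properties. \qed

\section{Further remarks.}

\subsection*{1.}
Right division was used only to check that $D_n$ is closed under it. Hence the
proof, like that of \cite{MP}, applies to left loops.

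\subsection*{2.}
Theorem~\ref{main} also holds over a field $\ka$ of characteristic $p>0$, a case
not covered in \cite{MP}. Lemma~\ref{basic} is unchanged. The groups
$D_n/D_{n+1}$ are now vector spaces over $\F_p$, and $\D\to\I$ is injective by
extension of scalars from $\F_p$. In the proof of
Proposition~\ref{coordinates} we take bases over $\F_p$ and exponents between
$0$ and $p-1$. Then only monomials with all $j_i<p$ occur in (\ref{expansion}).
For these monomials the proof of Lemma~\ref{monomials} remains valid, since the
coefficients $\binom{J}{K}$ that appear in it are prime to $p$. The rest of the
argument is the same.

\subsection*{3.}
The proof never computes a commutator or an associator. Accordingly, it does not
reprove the auxiliary result of \cite{MP} that the Shestakov--Umirbaev
operations are induced by associator deviations, nor the Jennings theorem for
loops \cite{Mostovoy}, which describes $D_n$ in terms of the
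commutator-associator filtration. It shows that Theorems~\ref{main}
and~\ref{main2} need neither of them.

\end{document}
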